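\documentclass{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\widehat{\mathbb W}}
\newcommand{\Z}{\widehat{\mathbb Z}}
\newcommand{\LL}{\mathscr L}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\ew}{\varnothing}
\newcommand{\bp}{\bm p}
\newcommand{\bq}{\bm q}
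\newcommand{\bu}{\bm u}
\newcommand{\bl}{\bm\ell}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Affine Structure of the Brownian Signature: the Oscillatory Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abi Jaber, Attal and Sotnikov obtained an entire signature expansion of the conditional Fourier--Laplace transform of the signature of a time-augmented scalar Brownian motion. Their exponents have even leading terms with negative real part, which excludes the characteristic function. We prove the expansion for every exponent satisfying an integrability condition, provided that two explicit linear forms in its top-degree coefficients do not vanish. In particular, at almost every frequency the characteristic function has an entire expansion, and the associated Riccati equation has a solution on every time interval. Neither nondegeneracy condition can be dropped, and we exhibit a characteristic function whose series diverges almost surely. We also extend the theory to two classes of exponents in any dimension, and recover the logarithm of the transform globally from one deterministic Riccati solution. The main tool is an adapted deformation of the Brownian path into the complex domain.
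\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion with filtration $(\F_t)$. Let $\W_{s,t}$ be the Stratonovich signature of $(r,W_r)_{s\le r\le t}$, and $\W_t:=\W_{0,t}$. The letter $\w0$ stands for time and $\w1,\dots,\w d$ for the components of $W$. Given $T>0$ and a finite complex linear combination of words $\bp$, we study
\[
u(t,\X):=\E\big[\exp\br{\bp}{\X\otimes\W_{t,T}}\big],\qquad\text{so that}\qquad u(t,\W_t)=\E\big[\exp\br{\bp}{\W_T}\,\big|\,\F_t\big].
\]
The question is whether $u(t,\X)=\br{\bu_t}{\X}=\exp\br{\bpsi_t}{\X}$, with deterministic coefficients solving
\begin{align}
\dot\bu_t+\LL\bu_t&=0, & \bu_T&=\exp^{\sh}(\bp),\label{eq:lin}\\
\dot\bpsi_t+\LL\bpsi_t+\tfrac12\textstyle\sum_{i=1}^d(\bpsi_t|_{\w i})^{\sh2}&=0, & \bpsi_T&=\bp.\label{eq:ric}
\end{align}
Here $\sh$ is the shuffle product, $|_{\w v}$ is the right shift by the word $\w v$, and $\LL\bl:=\bl|_{\w0}+\frac12\sum_{i=1}^d\bl|_{\w{ii}}$.

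\citet{AAS} answered this question for $d=1$ and $\bp$ in a class $\mathcal B$: the first expansion is entire and the second is local. For $\bp\in\mathcal B$ the exponent is dominated by $-\alpha W_T^{2n}-\beta\int_0^TW_s^{2m}ds$, where each of $\alpha,\beta$ is zero or has positive real part. Thus $\mathcal B$ contains no nonconstant purely imaginary coefficient. We work instead in the class $\mathcal I$ of all $\bp$ such that
\begin{equation}\label{eq:I}
\sup_{\tau\le T}\E\big[\exp\big(\gamma\Re\br{\bp}{\W_\tau}\big)\big]<\infty\quad\text{for some }\gamma>1.
\end{equation}
It contains $\mathcal B$ and every purely imaginary $\bp$. Our first main result summarizes Theorems~\ref{thm:entire}, \ref{thm:lin} and~\ref{thm:uniq}.

\textbf{Theorem 1.} \textit{Let $d=1$ and let $\bp\in\mathcal I$ have degree $N\ge2$. Assume that}
\begin{equation}\label{eq:two}
\bp^{\w1^{\otimes N}}\ne0\qquad\text{and}\qquad\sum_{j=0}^{N-1}(-1)^j\binom{N-1}{j}\,\bp^{\w1^{\otimes j}\w0\w1^{\otimes(N-1-j)}}\ne0.
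\end{equation}
\textit{Then there is a deterministic entire family $\bu$ such that}
\[
\E\big[\exp\br{\bp}{\W_T}\,\big|\,\F_t\big]=\br{\bu_t}{\W_t},\qquad t\in[0,T],
\]
\textit{and $\bu$ is the unique admissible solution of \eqref{eq:lin}. More generally, this holds in any dimension for $\bp$ in the classes $\mathcal N\supset\mathcal B$ and $\mathcal D$ of Section~\ref{sec:classes}.}

The second result concerns the logarithm. It combines Theorems~\ref{thm:log}, \ref{thm:ric} and~\ref{thm:nozero}.

\textbf{Theorem 2.} \textit{Let $\bp$ be as in Theorem 1, and assume that $u(\cdot,\ew)$ has no zero in $[0,T]$. Then \eqref{eq:ric} has a unique admissible solution, and $u(t,\W_t)=\exp\br{\bpsi_t}{\W_t}$ up to a positive stopping time. For every $t\in[0,T]$, on the event $\{u(t,\W_t)\neq0\}$,}
\[
u(t,\W_t)=\exp\Big(\lim_{\eps\downarrow0}\sum_{k\ge0}\frac{e^{i\pi\eps k}}{\Gamma(1+\eps k)}\sum_{|\w v|=k}\bpsi_t^{\w v}\,\W_t^{\w v}\Big).
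\]
\textit{If $d=1$ and $N\ge3$, all these assumptions hold for $\bp=i\bq$ and every $T$, for Lebesgue-almost every real $\bq$ of degree at most $N$.}

One would like Theorem 1 to hold for every $\bp\in\mathcal I$. Equation \eqref{eq:lin} does have a natural solution $\bu$ in that generality, in any dimension. The expansion, however, fails; see Theorem~\ref{thm:counter} and Remark~\ref{rem:both}.

\textbf{Theorem 3.} \textit{Neither condition in \eqref{eq:two} can be dropped. Moreover, if $\br{\bp}{\W_T}=-cW_T^6\int_0^TW_s^2ds$ with $c\in\{1,i\}$, then for each $t\in(0,T)$ the transform has no local expansion, and the series $\br{\bu_t}{\W_t}$ diverges almost surely.}

\subsection{Motivation and related literature}

Equations \eqref{eq:lin} and \eqref{eq:ric} appear in \citet{CST} and, for Fourier pricing in signature volatility models, in \citet{AG}. Existence and convergence are mostly assumed there. They are proved for functions of $W_T$ in \citet{CST}, and for integrated Markovian functionals in \citet{ALL}, by Gaussian smoothing. \citet{LNT} describe the characteristic function of the signature by a PDE.

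The closest work is \citet{AAS}, which is applied to stochastic control in \citet{AASc}. From the former we take the probabilistic formula for $\bu$, the derivation of \eqref{eq:lin} by time reversal, and the passage to \eqref{eq:ric} by the shuffle logarithm. Its global representation of the logarithm uses a new, random Riccati equation at each time. To our knowledge, convergence was not known for characteristic functions of general path-dependent functionals, and no comparable theory was available for $d\ge2$.

Complex changes of variables on Wiener space were developed for oscillatory integrals by \citet{MT}. The tangent drift with which we follow a rough target comes from the Markovian pursuit of \citet{LS}. The summation in Theorem 2 is Mittag-Leffler's method \citep{Hardy}, with a small rotation that avoids real zeros.

\subsection{Strategy and implications}

For imaginary $\bp$, the Taylor series of the integrand is in general not absolutely summable under the expectation. We therefore add to $W$ a bounded, adapted, imaginary path, which turns oscillation into decay. Comparison with a real shift of $W$ removes the need for sign conditions. As an application, we obtain the characteristic function of the log-price in signature volatility models of any order and any correlation.

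We do not characterize all $\bp$ with an entire expansion. For $d\ge2$, the class $\mathcal N$ contains almost every imaginary exponent free of L\'evy areas, while $\mathcal D$ allows arbitrary words in the presence of a real damping term. Whether almost every characteristic function involving L\'evy areas has an entire expansion remains open. For those we only obtain a limit of entire expansions (Corollary~\ref{cor:limit}).

\textbf{Outline.} Section~\ref{sec:heur} explains the idea and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exp} proves the expansions, Section~\ref{sec:eq} treats the two equations, and Section~\ref{sec:vol} gives the application. The appendices contain the proofs of the absence of zeros and of the counterexample.

\section{The cubic case: heuristics and core ideas}\label{sec:heur}

This section is not used in the proofs. Let $Y$ be standard normal, and expand $\E[e^{i(x+Y)^3}]$ in powers of $x$. Taking absolute values produces the factor $e^{3|x|Y^2}$, which is not integrable for large $|x|$. By Cauchy's theorem, however,
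\[
\E\big[e^{i(x+Y)^3}\big]=\E\big[e^{i(x+Y+i\alpha)^3}e^{-i\alpha Y+\alpha^2/2}\big],\qquad\alpha>0,
\]
and $|e^{i(Y+i\alpha)^3}|=e^{-3\alpha Y^2+\alpha^3}$. The expansion now converges absolutely for $|x|<\alpha$, and $\alpha$ is arbitrary.

For $i\int_0^TW_s^4ds$, a bounded shift $W+iy$ creates the real term $-4\int_0^TW_s^3y_sds$. So $y_s$ should have the sign of $W_s$ when $|W_s|$ is large, and $y$ must also have finite energy. A terminal term such as $iW_T^5$ may require another sign at time $T$. We switch from one target to the other in a final time window that shrinks as $|W|$ grows.

\section{Preliminary results on signatures}\label{sec:prelim}

\subsection{Linear functionals and shifts}

We write $T(\C^{d+1})$ for the finite linear combinations of words and $T((\C^{d+1}))$ for the formal series. The empty word is $\ew$. The largest length of a word in $\bl$ is $\deg\bl$, and the largest number of Brownian letters is $\deg_W\bl$. Set
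\[
\br{\bl}{\X}_k:=\sum_{|\w v|=k}\bl^{\w v}\X^{\w v},\quad \br{\bl}{\X}:=\sum_{k\ge0}\br{\bl}{\X}_k,\quad \|\bl\|_\X:=\sum_{k\ge0}|\br{\bl}{\X}_k|,\quad M_N(\X):=\max_{1\le|\w v|\le N}|\X^{\w v}|.
\]
Let $G$ be the group of real group-like elements. It is stable under the dilations $(\delta_\lambda\X)^{\w v}:=\lambda^{|\w v|}\X^{\w v}$. For $\X\in G$, the map $\bl\mapsto\sum_k\lambda^k\br{\bl}{\X}_k$ turns shuffle products into products of formal power series. In particular, $\|\cdot\|_\X$ is submultiplicative.

The shifts are $(\bl|_{\w w})^{\w v}:=\bl^{\w{vw}}$ and $({}_{\w w}|\bl)^{\w v}:=\bl^{\w{wv}}$. Shifts by a letter are derivations for $\sh$. For $\bp$ of degree at most $N$ we extend shifts linearly, so that $\br{\bp}{\X\otimes\Y}=\br{{}_\X|\bp}{\Y}=\br{\bp|_\Y}{\X}$. For $\Y\in T((\C^{d+1}))$ put
\[
\bxi(\Y):=\exp^{\sh}(\bp|_\Y),\qquad\Lambda(\Y):=\sum_{\w v\ne\ew}|\br{{}_{\w v}|\bp}{\Y}|.
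\]
Since $(\bp|_\Y)^{\w v}=\br{{}_{\w v}|\bp}{\Y}$, we have for $\X\in G$
\begin{equation}\label{eq:xi}
\br{\bxi(\Y)}{\X}=\exp\br{\bp}{\X\otimes\Y},\qquad\|\bxi(\Y)\|_\X\le\exp\big(\Re\br{\bp}{\Y}+M_N(\X)\Lambda(\Y)\big).
\end{equation}
Each coordinate of $\bxi(\Y)$ is $\exp\br{\bp}{\Y}$ times a polynomial in the $\br{{}_{\w v}|\bp}{\Y}$, $\w v\neq\ew$. For $\bp\in\mathcal I$, H\"older's inequality therefore gives $\sup_{\tau\le T}\E|\bxi(\W_\tau)^{\w v}|<\infty$ for every $\w v$, and we define
\begin{equation}\label{eq:u}
\bu_t:=\E\big[\bxi(\W_{T-t})\big].
\end{equation}
By uniform integrability, $\bu_t^\ew=u(t,\ew)$ is continuous in $t$.

\subsection{Entire families and It\^o's formula}

\begin{definition}
A family $(\bl_t)_{t\le T}$ in $T((\C^{d+1}))$ is entire if, for some $N$ and every $r>0$, $\|\bl_t\|_\X$ is bounded over $t\le T$ and $\X\in G$ with $M_N(\X)\le r$.
\end{definition}

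\begin{lemma}\label{lem:ito}
Right shifts of an entire family $\bl$ are entire. If moreover each coordinate of $\bl$ is $C^1$ and $\dot\bl$ is entire, then
\[
d\br{\bl_s}{\W_s}=\br{\dot\bl_s+\LL\bl_s}{\W_s}\,ds+\sum_{i=1}^d\br{\bl_s|_{\w i}}{\W_s}\,dW^i_s.
\]
\end{lemma}
\begin{proof}
Applying the definition to $\delta_2\X$ gives $|\br{\bl_t}{\X}_k|\le C_r2^{-k}$ when $M_N(\X)\le r$. Hence $\sigma\mapsto\br{\bl_t}{\X\otimes e^{\otimes\sigma\w i}}_k$ is a polynomial of degree at most $k$, bounded by $C'_r2^{-k}$ on $[-1,1]$. Its derivative at $0$ is $\br{\bl_t|_{\w i}}{\X}_{k-1}$, which is at most $C_r'k2^{-k}$ in modulus by Bernstein's inequality. This proves the first claim. For the second, apply It\^o's formula to the truncations of $\bl$. All the series converge uniformly until $M_N(\W_s)$ reaches $r$.
\end{proof}

We will also use the exponential supermartingale inequality. For a real continuous local martingale $M$ with $M_0=0$ and for $\lambda>0$,
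\begin{equation}\label{eq:S}
S:=\sup_s\big(M_s-\tfrac\lambda2[M]_s\big)\quad\text{satisfies}\quad\mathbb P(S>x)\le e^{-\lambda x},\quad\text{hence}\quad\E[e^{\lambda S/2}]\le2.
\end{equation}

\subsection{Area-free functionals}

Let $\mathcal S$ be the span of the concatenations $\bl=\bm f_0\w0\bm f_1\w0\cdots\w0\bm f_k$, $k\ge0$, where the $\bm f_j$ are symmetric tensors in the Brownian letters. This space is stable under left shifts. \emph{For $d=1$ it is all of $T(\C^2)$.} For a continuous path $z\colon[0,\tau]\to\C^d$ with $z_0=0$, define
\[
\bl[z]:=\int_{0=s_0<s_1<\dots<s_k<s_{k+1}=\tau}\ \prod_{j=0}^k\br{\bm f_j}{e^{\otimes(z_{s_{j+1}}-z_{s_j})}}\,ds_1\cdots ds_k,
\]
and extend linearly to $\mathcal S$. This is the pairing of $\bl$ with the time-augmented signature of $z$: for piecewise linear paths by Fubini's theorem, and for continuous semimartingales by Wong--Zakai approximation. Bounding the product by powers of $|z_{s_1}|,\dots,|z_{s_k}|,|z_\tau|$ gives, uniformly in $\tau\le T$,
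\begin{equation}\label{eq:bound}
|\bl[z]|\le C\Big(1+|z_\tau|^{j}+\int_0^\tau|z_s|^{j}ds\Big),\qquad\bl\in\mathcal S,\quad\deg_W\bl\le j.
\end{equation}
The term $|z_\tau|^j$ can be omitted if all words of $\bl$ end with $\w0$, and the integral can be omitted if none contains $\w0$. For $d=1$ and real paths, this is \citet[Lemma 4.1]{AAS}.

\section{Signature expansions of the transform and its logarithm}\label{sec:exp}

\subsection{Two classes of admissible coefficients}\label{sec:classes}

For integers $n,m\ge1$, let $\mathcal V_{n,m}$ be the space of sums $\bq+\bm r\w0+\bm s$ with $\bq,\bm r,\bm s\in\mathcal S$, where $\bq$ does not contain the letter $\w0$ and
\[
\deg_W\bq<n,\qquad\deg_W\bm r<m,\qquad\deg_W\bm s<m\wedge n.
\]
These are the lower-order terms. By \eqref{eq:bound},
\begin{equation}\label{eq:Theta}
|\bl[z]|\le C\,\Theta(z)\quad\text{for }\bl\in\mathcal V_{n,m},\qquad\text{where}\quad\Theta(z):=1+|z_\tau|^{n-1}+\int_0^\tau|z_s|^{m-1}ds.
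\end{equation}

\begin{definition}\label{def:N}
A coefficient $\bp\in\mathcal I$ is nondegenerate, written $\bp\in\mathcal N$, if $\bp=\bm a+\bm b+\bl$ where, for some $n,m\ge1$:
\begin{enumerate}
\item $\bl\in\mathcal V_{n,m}$, and $\bm a$ is a symmetric tensor of order $n$ in the Brownian letters;
\item $\bm b\in\mathcal S$ is a combination of words with $m$ Brownian letters and one letter $\w0$, which comes last if $n\le m$;
\item writing $\bm a[z]=A(z_\tau)$ and $\bm b[z]=\int_0^\tau B(z_s,z_\tau)ds$, the homogeneous polynomials $A$ and $B_0:=B(\cdot,0)$ have nonzero gradient at every point of $\R^d\setminus\{0\}$. The condition on $A$ is waived if $n=1$, and the one on $B_0$ if $m=1$.
\end{enumerate}
\end{definition}

Explicitly, $A(x)=\br{\bm a}{e^{\otimes x}}$ and $B(x,x')=\br{\bm b}{e^{\otimes x}\otimes\w0\otimes e^{\otimes(x'-x)}}$. Note that $B$ depends on $x'$ only if $n>m$. For $\bp\in\mathcal N$,
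\begin{equation}\label{eq:shift}
{}_{\w v}|\bp\in\mathcal V_{n,m}\quad\text{for all }\w v\ne\ew.
\end{equation}
Indeed, $\mathcal V_{n,m}$ is stable under left shifts, and removing an initial Brownian letter sends $\bm a$ and $\bm b$ into it. Finally, ${}_{\w0}|\bm b$ is nonzero only if $n>m$, and then it has degree $m<n$ and no letter $\w0$.

\begin{example}[The class $\mathcal B$]
We have $\mathcal B\subset\mathcal N$. The leading terms in \citet[Definition 4.2]{AAS} give $\bm a$ and $\bm b$, with $n=1$ or $m=1$ when the corresponding term is absent. Condition \eqref{eq:I} follows from their Proposition 4.3.
\end{example}

\begin{example}[Generic coefficients]\label{ex:generic}
Every $\bp\in\mathcal S$ of degree $N\ge2$ satisfies the first two conditions with $n=N$ and $m=N-1$. Take for $\bm a$ and $\bm b$ its words of length $N$ with no letter $\w0$ and with one letter $\w0$, respectively. For $d=1$, the third condition follows from \eqref{eq:two}. For general $d$, it holds unless the discriminant of $A$ or of $B_0$ vanishes. The linear map $\bp\mapsto(A,B_0)$ is onto, so $i\bq\in\mathcal N$ for all real $\bq\in\mathcal S$ of degree at most $N$ outside a proper algebraic subset.
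\end{example}

The second class allows L\'evy areas. It consists of the coefficients for which the absolute bound \eqref{eq:xi} suffices, as it does for $\mathcal B$.

\begin{definition}
A coefficient $\bp\in\mathcal I$ is damped, written $\bp\in\mathcal D$, if for every $R>0$
\[
\sup_{\tau\le T}\E\big[\exp\big(\Re\br{\bp}{\W_\tau}+R\Lambda(\W_\tau)\big)\big]<\infty.
\]
\end{definition}

\begin{proposition}\label{prop:damp}
For $K\ge1$ let $\bm k:=\sum_{1\le|\w v|\le K}\w v^{\sh 2K!/|\w v|}$. Then $\bq-c\,\bm k\w0\in\mathcal D$ for every $\bq\in T(\C^{d+1})$ of degree at most $K$ and every $c$ with $\Re c>0$.
\end{proposition}
\begin{proof}
Put $\nu_s:=\br{\bm k}{\W_s}\geq0$, so that $|\W_s^{\w v}|\le\nu_s^{|\w v|/(2K!)}$ for $1\le|\w v|\le K$. Let $\w v\ne\ew$. Shifts by letters are derivations, so $\br{{}_{\w v}|\bm k}{\W_s}$ is a polynomial in these coordinates of weighted degree less than $2K!$. As ${}_{\w v}|(\bm k\w0)$ equals $({}_{\w v}|\bm k)\w0$ up to a constant, we get $|\br{{}_{\w v}|(\bm k\w0)}{\W_\tau}|\le\eps\int_0^\tau\nu_sds+C_\eps$ for every $\eps>0$.

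If $\bl$ is real with $\deg\bl\le K$, the drift and the squared diffusion coefficient of $\br{\bl}{\W_s}$ are bounded by $C(1+\nu_s)^{(K-1)/K!}$, which is sublinear in $\nu_s$. Hence \eqref{eq:S} gives
\[
\sup_{\tau\le T}\E\Big[\exp\Big(R|\br{\bl}{\W_\tau}|-\eps\int_0^\tau\nu_sds\Big)\Big]<\infty,\qquad R,\eps>0.
\]
Apply this to the real and imaginary parts of $\bq$ and of its left shifts. H\"older's inequality then gives both \eqref{eq:I} and the damping condition.
\end{proof}

\subsection{A complex deformation of the Brownian path}

Fix $\tau\in(0,T]$. For a continuous adapted $\R^d$-valued process $g$ on $[0,\tau]$, set
\begin{equation}\label{eq:ZD}
Z:=W+i\int_0^\cdot g_sds,\qquad D:=\exp\Big(-i\int_0^\tau g_s\cdot dW_s+\frac12\int_0^\tau|g_s|^2ds\Big).
\end{equation}

\begin{lemma}[Complex Girsanov formula]\label{lem:girsanov}
Assume that $|Z-W|$ is bounded by a constant and that $\E[|D|e^{-\Theta(W)}]<\infty$. Let $F(z)=Q(\bl_1[z],\dots,\bl_j[z])\,e^{\bl_0[z]}$, where $Q$ is a polynomial and $\bl_0,\dots,\bl_j\in\mathcal S$. If $F(W)$ and $DF(Z)$ are integrable, then $\E[F(W)]=\E[DF(Z)]$.
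\end{lemma}
\begin{proof}
Choose an even $k$ larger than $n$, $m$ and the degrees of $\bl_0,\dots,\bl_j$. Let
\[
\Omega(z):=\sum_{l=1}^d\Big((z^l_\tau)^k+\int_0^\tau(z_s^l)^kds\Big),\qquad F_\eps:=Fe^{-\eps\Omega}.
\]
If $x$ is a real path and $\sup|z-x|\le K$, then $\Re\Omega(z)\ge\frac12\Omega(x)-C_K$. By \eqref{eq:bound}, it follows that $|F_\eps(z)|\le C_{\eps,K}e^{-\Theta(x)}$.

Let $g^r$ equal $g$ until $\int|g|^2ds$ reaches $r$, and zero afterwards. The function
\[
\zeta\mapsto\E\Big[F_\eps\Big(W+\zeta\int_0^\cdot g^r_sds\Big)\exp\Big(-\zeta\int_0^\tau g_s^r\cdot dW_s-\frac{\zeta^2}2\int_0^\tau|g_s^r|^2ds\Big)\Big]
\]
is entire. By Girsanov's theorem it equals $\E[F_\eps(W)]$ for real $\zeta$, hence also for $\zeta=i$. Let $r\to\infty$, with domination by $C|D|e^{-\Theta(W)}$, to get $\E[F_\eps(W)]=\E[DF_\eps(Z)]$. Then let $\eps\to0$, with domination by $|F(W)|$ and $C|DF(Z)|$.
\end{proof}

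\begin{lemma}[Pursuit]\label{lem:pursuit}
Let $H=\int_0^\cdot\mu_sds+\int_0^\cdot\sigma_s\cdot dW_s$ be real, with $\mu,\sigma$ continuous and adapted and $|\sigma|\le\theta\le1/2$. There is an adapted $C^1$ process $y$ with $y_0=0$ and $|H-y|<\pi/2$ such that
\[
\int_0^\tau\dot y_s^2ds\le4\int_0^\tau\mu_s^2ds+\tau+4S,\qquad\text{where}\quad S\ge0,\quad\E\big[e^{S/(4\theta^2)}\big]\le2.
\]
\end{lemma}
\begin{proof}
Solve $\dot y=\tan(H-y)$ pathwise, until $|H-y|$ reaches $\pi/2$. The process $U:=-\log\cos(H-y)\ge0$ satisfies, with $dM:=\dot y\,\sigma\cdot dW$,
\[
dU=\big(\dot y(\mu-\dot y)+\tfrac12|\sigma|^2(1+\dot y^2)\big)ds+dM\le\big(\mu^2+\tfrac14-\tfrac12\dot y^2\big)ds+dM.
\]
By \eqref{eq:S} with $\lambda=1/(2\theta^2)$ and localization, $M_s\le S+\frac14\int_0^s\dot y^2$. Therefore
\[
U_s+\frac14\int_0^s\dot y^2\le\int_0^\tau\mu^2+\frac\tau4+S.
\]
In particular $U$ stays bounded, so $|H-y|$ never reaches $\pi/2$.
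\end{proof}

The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:deform}
Let $\bp\in\mathcal N$ and $R>0$. There is a constant $C'$ such that, for every $\tau\in(0,T]$, one can choose $g$ in \eqref{eq:ZD} with
\[
|Z-W|\le C',\qquad\E\big[|D|e^{-\Theta(W)}\big]\le C',\qquad\E\big[|D|\exp\big(\Re\bp[Z]+R\,\Theta(W)\big)\big]\le C'.
\]
\end{proposition}
\begin{proof}
We choose parameters $\alpha,\beta,L\ge1$, in this order. The positive constants $c,C$ depend only on $\bp,d,T$, while $C'$ may also depend on $R,\alpha,\beta,L$. No constant depends on $\tau$. The dot product on $\C^d$ is bilinear, and $\Theta$ means $\Theta(W)$.

\textbf{Step 1: construction.} Let $\varrho(x):=(L^2+|x|^2)^{1/2}$ and
\[
\Phi_A:=\overline{\nabla A}/\varrho^{n-1},\qquad\Phi_B:=\overline{\nabla B_0}/\varrho^{m-1},
\]
except that $\Phi_A:=0$ if $n=1$ and $\Phi_B:=0$ if $m=1$. These maps from $\R^d$ to $\C^d$ vanish at $0$ and are bounded by $C$. Their first and second derivatives are bounded by $C/L$. By homogeneity and nondegeneracy,
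\begin{equation}\label{eq:ell}
\nabla A\cdot\Phi_A(x)\ge c|x|^{n-1}-C',\qquad\nabla B_0\cdot\Phi_B(x)\ge c|x|^{m-1}-C'.
\end{equation}
Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Define the target
\[
H_s:=\alpha\chi_s\Phi_A(W_s)+\beta(1-\chi_s)\Phi_B(W_s),\qquad\chi_s:=\chi\big((\tau-s)\varrho(W_s)^{m/2}\big).
\]
Then $H_0=0$ and $H_\tau=\alpha\Phi_A(W_\tau)$. Outside the window $\Pi:=\{s:(\tau-s)\varrho(W_s)^{m/2}\le1\}$ we have $H_s=\beta\Phi_B(W_s)$. With $\Xi:=\sup_{s\le\tau}\varrho(W_s)^{m/2}\geq1$,
\begin{equation}\label{eq:window}
\int_\Pi\varrho(W_s)^mds\le\int_0^\infty\min(\Xi^2,r^{-2})\,dr=2\Xi.
\end{equation}
By It\^o's formula, the diffusion coefficient of $H$ is bounded by $\theta:=C(\alpha+\beta)/L$, and its drift by $C'(1+\varrho(W_s)^{m/2}1_\Pi(s))$. We will take $L$ so large that $\theta\le1/2$. Apply Lemma~\ref{lem:pursuit} to the $2d$ real components of $H$. This gives a $\C^d$-valued process $\eta$ with
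\begin{equation}\label{eq:J}
|\eta-H|\le C,\qquad|\eta|\le C',\qquad|\eta_\tau|\le C\alpha,\qquad J:=\int_0^\tau|\dot\eta_s|^2ds\le C'\Xi+4\sum_{j=1}^{2d}S_j.
\end{equation}
Write $\dot\eta=h-ig$ with $h,g$ real. This defines $Z$ and $D$. The real path $Y:=W+\int_0^\cdot h_sds$ satisfies $Y-Z=\eta$.

\textbf{Step 2: the gain.} By \eqref{eq:Theta}, the lower-order part of $\bp$ satisfies $|\bl[Y]|+|\bl[Z]|\le C\Theta+C'$. Expanding the leading parts around $W$ gives
\begin{align*}
A(Y_\tau)-A(Z_\tau)&=\nabla A(W_\tau)\cdot\eta_\tau+r_A,\\
B(Y_s,Y_\tau)-B(Z_s,Z_\tau)&=\nabla B_0(W_s)\cdot\eta_s+\nabla_{x'}B(W_s,0)\cdot\eta_\tau+r_B.
\end{align*}
The remainders are polynomials in $(W_s,W_\tau)$ with coefficients bounded by $C'$. The first has degree at most $n-2$ in $W_\tau$. The second has total degree at most $m-1$ and degree at most $m-2$ in $W_s$, and it involves $W_\tau$ only if $n>m$. By Young's inequality,
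\[
|r_A|\le|W_\tau|^{n-1}+C',\qquad|r_B|\le|W_s|^{m-1}+|W_\tau|^{n-1}+C'.
\]
Also $|\nabla_{x'}B(W_s,0)\cdot\eta_\tau|\le C\alpha|W_s|^{m-1}$. In the two main terms, replacing $\eta$ by $H$ costs at most $C\Theta$ after integration in $s$. Replacing $H_s$ by $\beta\Phi_B(W_s)$ in the integral costs at most $C'\Xi$, by \eqref{eq:window}. Hence \eqref{eq:ell} gives
\[
\Re\big(\bp[Y]-\bp[Z]\big)\ge(c\alpha-C)|W_\tau|^{n-1}+(c\beta-C\alpha)\int_0^\tau|W_s|^{m-1}ds-C'\Xi.
\]
Choose $\alpha$ and then $\beta$ so that both brackets are at least $R+1$. This choice does not involve $L$, and
\begin{equation}\label{eq:gain}
|D|\exp\big(\Re\bp[Z]+R\Theta\big)\le e^{\Re\bp[Y]}\,V,\qquad V:=\exp\big(J/2+C'\Xi-\Theta\big).
\end{equation}

\textbf{Step 3: the cost.} The function $f=\varrho^{m/2}$ satisfies $|\nabla f|^2+|\Delta f|\le C\varrho^{m-2}$. Given $K>0$, It\^o's formula for $f(W)$ and \eqref{eq:S} with $\lambda=2K$ yield
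\[
K\Xi\le Kf(0)+KS+C_K\int_0^\tau\varrho(W_s)^{m-2}ds\le KS+\Theta+C'_K.
\]
Thus $\E[e^{K\Xi-\Theta}]$ is bounded in $\tau$, for every $K$.

Let $\gamma$ be as in \eqref{eq:I}, let $\gamma'$ be its conjugate exponent, and put $\kappa:=2\gamma'^2$. Choose $L$ so large that $16d\kappa\le1/(4\theta^2)$. Then $\E[\exp(8\kappa\sum_jS_j)]\le2$ by H\"older's inequality. By \eqref{eq:J} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cost}
\sup_{\tau\le T}\E\big[\exp(\kappa J+K\Xi-\Theta)\big]<\infty\quad\text{for every }K>0.
\end{equation}
Since $|D|\le e^{J/2}$, this proves the second bound of the proposition.

\textbf{Step 4: removing the real shift.} Let $\mathcal E_a:=\exp(a\int_0^\tau h\cdot dW-\frac{a^2}2\int_0^\tau|h|^2ds)$, so that $\E[\mathcal E_a]\le1$. Girsanov's theorem for the stopped drift and Fatou's lemma give
\[
\E\big[\mathcal E_{-1}e^{\gamma\Re\bp[Y]}\big]\le\E\big[e^{\gamma\Re\bp[W]}\big]\le C.
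\]
For $a:=\gamma'-1$ we have $\mathcal E_{-1}^{-a}\le\mathcal E_{2a}^{1/2}e^{(a^2+a/2)J}$. The H\"older and Cauchy--Schwarz inequalities now give
\[
\E\big[e^{\Re\bp[Y]}V\big]\le C\,\E\big[\mathcal E_{-1}^{-a}V^{\gamma'}\big]^{1/\gamma'}\le C\,\E\big[e^{(2a^2+a)J}V^{2\gamma'}\big]^{1/(2\gamma')}.
\]
As $2a^2+a+\gamma'\le\kappa$, the right side is bounded by \eqref{eq:cost}. With \eqref{eq:gain}, this proves the third bound.
\end{proof}

\subsection{Entire expansion of the Fourier--Laplace transform}

\begin{theorem}\label{thm:entire}
Let $\bp\in\mathcal N\cup\mathcal D$ and let $\bu$ be given by \eqref{eq:u}.
\begin{enumerate}
\item The family $\bu$ is entire.
\item We have $u(t,\X)=\br{\bu_t}{\X}$ for all $t\le T$ and $\X\in G$ such that $\exp\br{\bp}{\X\otimes\W_{t,T}}$ is integrable. In particular, $\E[\exp\br{\bp}{\W_T}\,|\,\F_t]=\br{\bu_t}{\W_t}$ a.s.
\item If $\bp\in\mathcal N$, $\tau\le T$ and $\bl\in\mathcal V_{n,m}$ is real, then $a\mapsto\E[\exp\br{\bp+ia\bl}{\W_\tau}]$ is real-analytic on $\R$.
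\end{enumerate}
\end{theorem}
\begin{proof}
Let $N\geq\deg\bp$, $M_N(\X)\le r$ and $\tau=T-t$. If $\bp\in\mathcal D$ or $\tau=0$, the bound on $\|\bu_t\|_\X$ and the identity follow from \eqref{eq:xi} and Fubini's theorem.

Let $\bp\in\mathcal N$ and $\tau>0$. Take $Z$ from Proposition~\ref{prop:deform}, with time-augmented signature $\Z$. By \eqref{eq:Theta} and \eqref{eq:shift}, $\Lambda(\Z_\tau)\le C_0\Theta(W)+C'$, where $C_0$ does not depend on $R$. Choose $R=rC_0+1$. Then each coordinate of $D\bxi(\Z_\tau)$ is integrable, and Lemma~\ref{lem:girsanov} gives $\bu_t=\E[D\bxi(\Z_\tau)]$. By \eqref{eq:xi},
\[
\|\bu_t\|_\X\le\E\big[|D|\,\|\bxi(\Z_\tau)\|_\X\big]\le e^{rC'}\,\E\big[|D|\exp(\Re\bp[Z]+R\Theta(W))\big],
\]
which is bounded uniformly in $t$ and $\X$. Fubini's theorem gives $\br{\bu_t}{\X}=\E[D\exp(({}_\X|\bp)[Z])]$. By Lemma~\ref{lem:girsanov} again, this equals $u(t,\X)$ whenever the latter is defined.

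By Chen's identity and the independence of increments, $u(t,\W_t)$ is a.s.\ defined and equals the conditional expectation. For the third point, fix $r$ and take $R$ large. For $a\in(-r,r)$ the expectation equals $\E[D\exp(\bp[Z]+ia\bl[Z])]$, which is holomorphic in the disc $|a|<r$.
\end{proof}

\begin{corollary}\label{cor:limit}
Let $d\ge1$ and let $\bp\in\mathcal I$ have degree at most $K$. Let $\bu^\eps$ be the entire family associated with $\bp-\eps\bm k\w0$. As $\eps\downarrow0$, we have $\bu_t^\eps\to\bu_t$ coordinatewise and $\br{\bu_t^\eps}{\W_t}\to u(t,\W_t)$ a.s.
\end{corollary}
\begin{proof}
Use Proposition~\ref{prop:damp}, Theorem~\ref{thm:entire} and dominated convergence, noting that $\br{\bm k\w0}{\W_\tau}\ge0$.
\end{proof}

\subsection{Local and global expansions of the logarithm}

If $\bu^\ew$ has no zero in $[0,T]$, let $\bpsi^\ew$ be its continuous logarithm with $\bpsi_T^\ew=\bp^\ew$, and define
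\begin{equation}\label{eq:psi}
\bpsi_t:=\bpsi_t^\ew\,\ew+\sum_{j\ge1}\frac{(-1)^{j-1}}j\big(\bu_t/\bu_t^\ew-\ew\big)^{\sh j},\qquad\text{so that}\quad\exp^{\sh}(\bpsi_t)=\bu_t.
\end{equation}

\begin{theorem}\label{thm:log}
Let $\bp\in\mathcal N\cup\mathcal D$ have degree at most $N$, and assume that $\bu^\ew$ has no zero in $[0,T]$.
\begin{enumerate}
\item There is $r>0$ such that $\|\bpsi_t\|_\X<\infty$ and $\br{\bu_t}{\X}=\exp\br{\bpsi_t}{\X}$ for all $t\le T$ and $\X\in G$ with $M_N(\X)\le r$.
\item For all $t\le T$, $\X\in G$ and $\eps>0$, the series
\[
\Psi_\eps:=\sum_{k\ge0}\frac{e^{i\pi\eps k}}{\Gamma(1+\eps k)}\br{\bpsi_t}{\X}_k
\]
converges absolutely. If $\br{\bu_t}{\X}\ne0$, then $\Psi_\eps$ tends to a logarithm of $\br{\bu_t}{\X}$ as $\eps\downarrow0$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $M_N(\X)\le\lambda^N\le1$, then $\X=\delta_\lambda\X'$ with $M_N(\X')\le1$. Hence $\|\bu_t/\bu_t^\ew-\ew\|_\X\le C\lambda$, uniformly in $t$. Taking $C\lambda\le1/2$ in \eqref{eq:psi} proves the first point.

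The function $f(\lambda):=\sum_k\lambda^k\br{\bu_t}{\X}_k$ is entire, and $\varphi(\lambda):=\sum_k\lambda^k\br{\bpsi_t}{\X}_k$ is the Taylor series of a branch of $\log f$ at $0$. It has a positive radius of convergence, so $\Psi_\eps$ converges absolutely.

For some $\theta_0>0$, $f$ has no zero in the sector $\Sigma:=\{0<|\lambda|\le2,\ 0<\arg\lambda\le\theta_0\}$, and $\varphi$ continues analytically to $\Sigma$. Factoring out the finitely many zeros of $f$ in $(0,2]$ gives $|\varphi(\lambda)|\le C(1+|\log\arg\lambda|)$ on $\Sigma$. If $f(1)\ne0$, then $\varphi(\lambda)$ tends to a logarithm $\varphi_*$ of $f(1)$ as $\lambda\to1$ in $\Sigma$.

Let $\mathcal H_\rho$ consist of the arc $\{|\zeta|=\rho,\ |\arg\zeta|\le3\pi/4\}$ and the two radial half-lines from its ends to infinity. Hankel's formula reads $1/\Gamma(1+s)=\frac1{2\pi i}\int_{\mathcal H_\rho}e^\zeta\zeta^{-1-s}d\zeta$. For large $\rho$, termwise integration gives
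\[
\Psi_\eps=\frac1{2\pi i}\int_{\mathcal H_\rho}e^\zeta\,\varphi\big(e^{i\pi\eps}\zeta^{-\eps}\big)\frac{d\zeta}\zeta.
\]
If $|\zeta|\ge1$ and $|\arg\zeta|\le3\pi/4$, the point $e^{i\pi\eps}\zeta^{-\eps}$ has modulus at most $1$ and argument in $[\pi\eps/4,7\pi\eps/4]$. For small $\eps$ it lies in $\Sigma$, so we may take $\rho=1$. On $|\zeta|\le1/\eps$ this point tends to $1$ uniformly. The rest of the contour contributes $O(e^{-1/(2\eps)}|\log\eps|)$. Hence $\Psi_\eps\to\varphi_*$.
\end{proof}

\subsection{Absence of an expansion for degenerate coefficients: counterexamples}

\begin{theorem}\label{thm:counter}
Let $d=1$, $c\in\{1,i\}$, $\bp=-2c\,\w1^{\sh6}\sh\w{110}$ and $t\in(0,T)$. Then $\bp\in\mathcal I$, and:
\begin{enumerate}
\item There are no $\bl$, $N$ and $r>0$ such that $u(t,\X)=\br{\bl}{\X}$ for all $\X\in G$ with $M_N(\X)\le r$ at which $u(t,\cdot)$ is defined. The same holds with $\exp\br{\bl}{\X}$ in place of $\br{\bl}{\X}$.
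\item Almost surely, $\limsup_k|\br{\bu_t}{\W_t}_k|^{1/k}=\infty$. The same holds for any shuffle logarithm of $\bu_t$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

\begin{remark}\label{rem:both}
The exponents
\[
-W_T^8+iT\Big(\int_0^TW_sds\Big)^3\qquad\text{and}\qquad-\int_0^TW_s^4ds+iTW_T^4,
\]
where the factor $T$ stands for the coordinate $\W_T^{\w0}$, belong to $\mathcal I$ and have degrees $8$ and $5$. Each satisfies exactly one condition in \eqref{eq:two}, and neither has an entire expansion.

Indeed, let $\tau=T-t>0$. Then $u(t,e^{\otimes s\w0})$ is the Fourier transform, at $s+\tau$, of a finite positive measure. This measure is the law of $(\int_0^\tau W)^3$ under the weight $e^{-W_\tau^8}$, or of $W_\tau^4$ under the weight $e^{-\int_0^\tau W^4}$. An entire expansion would make this function of $s$ entire, so the measure would have exponential moments.

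The first measure has none, because $(W_\tau,\int_0^\tau W)$ is a nondegenerate Gaussian vector. For the second, let $x$ be large, and let $h$ vanish until time $\tau-1/x$ and then increase linearly to $x$. By the Cameron--Martin formula, the event $\{\sup|W-h|\le1\}$ has probability at least $C^{-1}e^{-x^3/2}$. On it, $\int_0^\tau W^4\le Cx^3$ while $W_\tau^4\ge(x-1)^4$.
\end{remark}

\section{The linear and Riccati equations}\label{sec:eq}

A solution of \eqref{eq:lin} or \eqref{eq:ric} is a family with $C^1$ coordinates that satisfies the equation coordinatewise.

\subsection{Linear equation: existence}

\begin{theorem}\label{thm:lin}
For every $d\ge1$ and $\bp\in\mathcal I$, the family \eqref{eq:u} solves \eqref{eq:lin}.
\end{theorem}
\begin{proof}
We work in the tensor algebra truncated at level $\deg\bp$, with the linear vector fields $V_i(\Y):=\w i\otimes\Y$. By Chen's identity and Wong--Zakai approximation, $\Y_s:=\W_{T-s,T}$ solves the Stratonovich equation with these fields, driven by $(s,W_T-W_{T-s})$. Its generator is $V_0+\frac12\sum_{i\geq1}V_i^2$. We have $\bp|_{\w i\otimes\Y}=(\bp|_\Y)|_{\w i}$, and $|_{\w i}$ is a derivation, so $V_i\bxi=\bxi|_{\w i}$. The generator therefore maps $\bxi$ to $\LL\bxi$.

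Let $\chi_j(\Y):=\chi(\Y/j)$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. The fields being linear, $V_i\chi_j$ and $V_i^2\chi_j$ are uniformly bounded and tend to $0$ pointwise. Each coordinate of $\bxi(\Y_s)$ is bounded in $L^1$. Dynkin's formula for $\chi_j\bxi^{\w v}$ and dominated convergence give
\[
\bu_t=\exp^{\sh}(\bp)+\int_t^T\LL\bu_s\,ds.
\]
Hence all coordinates are continuous, and then $C^1$.
\end{proof}

\subsection{Linear equation: uniqueness}

\begin{definition}
A solution $\bl$ of \eqref{eq:lin} is admissible if it is entire and, for each $t\le T$, the process $(\br{\bl_{t+s}}{\W_s})_{0\le s\le T-t}$ is of class (D). A solution of \eqref{eq:ric} is admissible if its shuffle exponential is an admissible solution of \eqref{eq:lin}.
\end{definition}

\begin{theorem}\label{thm:uniq}
For $\bp\in\mathcal N\cup\mathcal D$, $\bu$ is the unique admissible solution of \eqref{eq:lin}.
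\end{theorem}
\begin{proof}
By Theorem~\ref{thm:entire}, $\br{\bu_{t+s}}{\W_s}=\E[\exp\br{\bp}{\W_{T-t}}\,|\,\F_s]$, so $\bu$ is admissible. Let $\bl$ be the difference of two admissible solutions. By Lemma~\ref{lem:ito}, $\br{\bl_{t+s}}{\W_s}$ is a local martingale. It is of class (D) with terminal value zero, so it vanishes.

Fix $t>0$. We have shown that $\br{\bl_t}{\W_s}=0$ for all $s\le t$. We conclude by the usual linear independence argument; see for instance \citet{BJA}. By Lemma~\ref{lem:ito} and uniqueness of the semimartingale decomposition in $s$, the same vanishing property holds for $\LL\bl_t$ and for $\bl_t|_{\w i}$, $i\ge1$. It then holds for $\bl_t|_{\w{ii}}$, hence for $\bl_t|_{\w0}$, and by induction for every $\bl_t|_{\w v}$. Taking $s=0$ gives $\bl_t=0$. The case $t=0$ follows by continuity.
\end{proof}

\subsection{Riccati equation}

\begin{theorem}\label{thm:ric}
Let $\bp\in\mathcal I$, and assume that $\bu^\ew$ has no zero in $[0,T]$. Then \eqref{eq:psi} solves \eqref{eq:ric}. If $\bp\in\mathcal N\cup\mathcal D$, it is the unique admissible solution.
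\end{theorem}
\begin{proof}
Each coordinate of \eqref{eq:psi} is a finite sum, so it is $C^1$ by Theorem~\ref{thm:lin}. Since shifts by letters are derivations,
\[
(\partial_t+\LL)\exp^{\sh}(\bpsi_t)=\exp^{\sh}(\bpsi_t)\sh\Big(\dot\bpsi_t+\LL\bpsi_t+\frac12\sum_{i=1}^d(\bpsi_t|_{\w i})^{\sh2}\Big).
\]
Shuffle exponentials are invertible, so \eqref{eq:ric} follows. By Theorem~\ref{thm:uniq}, two admissible solutions have the same exponential. Their difference is then continuous, takes values in $2\pi i\mathbb Z\,\ew$, and vanishes at $T$.
\end{proof}

The assumption on $\bu^\ew$ is automatic for real $\bp$. For characteristic functions it holds at almost every frequency.

\begin{theorem}\label{thm:nozero}
Let $d=1$ and $N\ge3$. For Lebesgue-almost every real $\bq$ of degree at most $N$, we have $\E[\exp(i\br{\bq}{\W_\tau})]\ne0$ for all $\tau\ge0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:zero}.
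\end{proof}

\section{Characteristic functions in signature volatility models}\label{sec:vol}

Let $d=1$, and let $\bm\sigma=\lambda\w1^{\otimes N}+\bm\sigma'$ be real, with $N\ge1$, $\lambda\ne0$ and $\deg_W\bm\sigma'<N$. Put $M:=\int_0^\cdot\br{\bm\sigma}{\W_s}dW_s$. Then $v_1M_t+v_2[M]_t=\br{\bp}{\W_t}$ for
\begin{equation}\label{eq:pvol}
\bp=v_1\big(\bm\sigma\w1-\tfrac12(\bm\sigma|_{\w1})\w0\big)+v_2\,\bm\sigma^{\sh2}\w0.
\end{equation}

\begin{theorem}\label{thm:vol}
Let $v_2\ne0$. If $\Re v_2+\frac12(\Re v_1)^2<0$, or if $\Re v_1=\Re v_2=0$, then \eqref{eq:pvol} belongs to $\mathcal N$.
\end{theorem}
\begin{proof}
For $\gamma>1$ close to $1$ we have $\gamma\Re v_2\le-\frac12(\gamma\Re v_1)^2$. Then $\exp(\gamma\Re\br{\bp}{\W_t})$ is bounded by an exponential supermartingale, so $\bp\in\mathcal I$. In Definition~\ref{def:N}, take $m=2N$ and $n=N+1$, or $n=1$ if $v_1=0$. The leading parts are $\bm a=v_1\lambda\w1^{\otimes(N+1)}$ and $\bm b=v_2\lambda^2\binom{2N}N\w1^{\otimes2N}\w0$. The rest is $\bm s+\bm r\w0$, where $\bm s=v_1\bm\sigma'\w1$ satisfies $\deg_W\bm s<m\wedge n$, and $\deg_W\bm r<m$.
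\end{proof}

Consider the model $dP_t/P_t=\br{\bm\sigma}{\W_t}(\rho\,dW_t+\sqrt{1-\rho^2}\,dW_t^\perp)$ of \citet{AG}, where $W^\perp$ is an independent Brownian motion. As before, $\F_t$ is generated by $W$.

\begin{corollary}
Let $\rho\in[-1,1]$, and let $z\ne0$ satisfy $0\le\Re z<1$. Then Theorems 1 and 2 apply to $\E[(P_T/P_0)^z\,|\,\F_t]$, with $v_1=z\rho$ and $v_2=\frac12(z^2(1-\rho^2)-z)$ in \eqref{eq:pvol}.
\end{corollary}
\begin{proof}
Integrating out $W^\perp$ gives the exponent $v_1M_T+v_2[M]_T$, and $v_2\ne0$. For $z=a+ib$,
\[
\Re v_2+\tfrac12(\Re v_1)^2=\tfrac12\big(a^2-a-b^2(1-\rho^2)\big)\le0.
\]
Equality forces $a=0$, and then $\Re v_1=\Re v_2=0$. So Theorem~\ref{thm:vol} applies.
\end{proof}

For comparison, \citet[Corollary 6.2]{AAS} assume $\Re z>0$ and, when $\rho\ne0$, that $N$ is odd and $\rho\lambda<0$.

\appendix

\section{Proof of the absence of zeros}\label{app:zero}

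\begin{proof}[Proof of Theorem~\ref{thm:nozero}]
It suffices to treat $0<\tau\le T$ for a fixed $T$. Let $E_N$ be the space of real coefficients of degree at most $N$, and set
\[
\phi(\tau,\bq):=\E\big[e^{i\br{\bq}{\W_\tau}}\big],\qquad k(\tau,\bq,x):=\E\big[e^{i\br{\bq}{\W_\tau}}\,\big|\,W_\tau=x\big].
\]
By Brownian scaling and the bridge decomposition, both functions are smooth for $\tau>0$. We use the following fact twice.

$(*)$ \emph{If $h\colon(0,\infty)\times\R^2\to\R^2$ is $C^1$, the set of $y$ such that, for some $\tau$, $h(\tau,y)=0$ and $\partial_yh(\tau,y)$ is invertible has measure zero.}

Indeed, by the implicit function theorem this set is covered by countably many $C^1$ curves. The exceptional sets in Steps 1 and 2 are projections of $\sigma$-compact sets, hence measurable.

\textbf{Step 1.} \emph{For almost every $\bq$ and all $\tau$, $\phi(\tau,\bq)=0$ implies $k(\tau,\bq,\cdot)\equiv0$.}

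Fix $\bq$. The function $f(\tau,z):=\E[\exp(i\br{\bq}{\W_\tau}+zW_\tau)]$ is smooth, and entire in $z$. Apply $(*)$ to all the derivatives $\partial_z^jf$, $j\geq0$. For almost every $z\in\C$ and all $\tau$, we find that $f(\tau,z)=0$ implies $f(\tau,\cdot)\equiv0$.

For $z=\mu+ic$, let $\mathcal T_z\bq$ be obtained from $\bq+c\w1$ by substituting $\w1+\mu\w0$ for each letter $\w1$. The map $\mathcal T_z$ is an affine bijection of $E_N$ and does not depend on $\tau$. The Cameron--Martin formula gives
\[
f(\tau,z+ic')=e^{\mu^2\tau/2+ic'\mu\tau}\,\phi(\tau,\mathcal T_z\bq+c'\w1),\qquad c'\in\R.
\]
By Fourier inversion in $c'$, the claimed implication holds at $\mathcal T_z\bq$, for every $\bq$ and almost every $z$. By Fubini's theorem, some $z$ works for almost every $\bq$. This proves the claim.

\textbf{Step 2.} \emph{Fix $\bl\in E_{N-1}$. For almost every $\bq$ and all $\tau$, if $k(\tau,\bq,\cdot)\equiv0$, then $a\mapsto k(\tau,\bq+a\bl,x)$ vanishes to infinite order at $0$ for every $x$.}

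Fix $\bq$, and put $K(\tau,a,x):=k(\tau,\bq+a\bl,x)$ and $\bq_{a,b}:=\bq+a\bl+b\,\bl\sh\w1$. The shuffle identity gives
\[
k(\tau,\bq_{a,b},x)=K(\tau,a+bx,x).
\]
Suppose that the implication fails at $\bq_{a,b}$ for some $\tau$. Let $j\ge1$ be the least integer such that $x\mapsto\partial_a^jK(\tau,a+bx,x)$ is not identically zero. Its real part, say, is nonzero at two rational points $x_1\ne x_2$. Then the map
\[
(\tau,a,b)\mapsto\big(\Re\,\partial_a^{j-1}K(\tau,a+bx_l,x_l)\big)_{l=1,2}
\]
vanishes at our point, with invertible derivative in $(a,b)$. There are countably many such maps, including those built from imaginary parts. By $(*)$, the implication holds at $\bq_{a,b}$ for almost every $(a,b)$. Fubini's theorem proves the claim.

\textbf{Step 3.} Let $\bq$ satisfy Step 1, Step 2 for all $\bl$ in a countable dense subset of $E_{N-1}$, and \eqref{eq:two}. Almost every $\bq$ does. By Example~\ref{ex:generic}, $i\bq\in\mathcal N$ with $(n,m)=(N,N-1)$. Note that $E_{N-1}\subset\mathcal V_{N,N-1}$.

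Suppose that $\phi(\tau,\bq)=0$ for some $\tau\le T$. For $\bl$ in the dense subset, $a\mapsto\phi(\tau,\bq+a\bl)$ vanishes to infinite order at $0$. By Theorem~\ref{thm:entire}(3) and continuity, $\phi(\tau,\cdot)$ vanishes on $\bq+E_{N-1}$. This affine space is stable under left shifts by elements of $G$. Conditioning on $\F_{T-\tau}$ shows that $\phi(T,\cdot)$ vanishes on it too.

By uniqueness of Fourier transforms, $\E[e^{i\br{\bq}{\W_T}}1_O]=0$ for every event $O$ determined by the coordinates of $\W_T$ of length at most $N-1$. Take
\[
O:=\Big\{|W_T|\le1,\ \int_0^TW_s^jds\le T\Big\},\qquad j\in\{N-3,N-2\}\text{ even}.
\]
On $O$, all coordinates of length at most $N$ are bounded by $C(1+\sup_{s\le T}W_s^2)$, by \eqref{eq:bound}. This variable has an exponential moment, so $\bq\mapsto\E[e^{i\br{\bq}{\W_T}}1_O]$ is real-analytic on $E_N$. It equals $\mathbb P(O)>0$ at $\bq=0$. Its zero set therefore has measure zero.
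\end{proof}

\section{Proof of the divergence of the expansion}\label{app:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The real part of the exponent is nonpositive, so $\bp\in\mathcal I$. Let $\tau=T-t$. For $\X\in G$ put $a:=2\X^{\w{110}}$ and $x:=\X^{\w1}$. Then
\[
\br{\bp}{\X\otimes\W_\tau}=-c\,(x+W_\tau)^6\Big(a+\int_0^\tau(x+W_s)^2ds\Big).
\]
Hence $\br{\bu_t}{\X}_k=P_k(a,x)$ for a polynomial $P_k$ of degree at most $k$. For $a\ge0$, let $f(a)$ be the value of $u(t,\X)$ at $x=0$. Its asymptotic expansion at $0$ is $\sum_jf_ja^j$, where $f_j=P_{3j}(1,0)$. We claim that this series has radius of convergence zero.

Mehler's formula states that, for $\Re\omega^2\ge0$,
\[
\E\big[e^{-\frac{\omega^2}2\int_0^\tau W_s^2ds};\,W_\tau\in dy\big]=\Big(\frac{\omega}{2\pi\sinh\omega\tau}\Big)^{1/2}e^{-\frac12\omega y^2\coth\omega\tau}\,dy.
\]
Substituting $\zeta=cy^6$ and $\omega=\sqrt{2\zeta}$ gives, for a constant $C_0\ne0$,
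\[
f(a)=\int_{\arg\zeta=\arg c}e^{-a\zeta}h(\zeta)\,d\zeta,\qquad h(\zeta):=C_0\,\zeta^{-5/6}\Big(\frac\omega{\sinh\omega\tau}\Big)^{1/2}e^{-\frac12\omega(\zeta/c)^{1/3}\coth\omega\tau}.
\]
The function $h$ is holomorphic for $|\arg\zeta|<\pi$. With $\theta_0:=\frac25\arg c$, the argument of $\omega(\zeta/c)^{1/3}$ is $\frac56(\arg\zeta-\theta_0)$. The sector $|\arg\zeta-\theta_0|\le11\pi/20$ contains the ray of integration and lies in $|\arg\zeta|\le3\pi/4$. On it,
\[
|h(\zeta)|\le C|\zeta|^{-5/6}\exp(-|\zeta|^{5/6}/C).
\]
By rotating the ray within this sector, we extend $f$ to a bounded holomorphic function on $|\arg a+\theta_0|<21\pi/20$. This is a sector of opening greater than $2\pi$ on the Riemann surface of the logarithm. There, Taylor's formula for $e^{-a\zeta}$ with $\Re(a\zeta)\ge0$ gives
\[
\Big|f(a)-\sum_{j<J}f_ja^j\Big|\le C^{J+1}(J!)^{1/5}|a|^J,\qquad J\ge0.
\]

Suppose that the series converges near $0$, with sum $\tilde f$. Optimizing in $J$ gives $|f(a)-\tilde f(a)|\le C\exp(-|a|^{-5}/C)$ for small $a$ in the sector. The opening exceeds $\pi/5$, so $f=\tilde f$ near $0$ by the Phragm\'en--Lindel\"of principle. This is Watson's uniqueness theorem; see \citet{Hardy}. Then $f$ is single-valued, entire and bounded, hence constant. It tends to $0$ at infinity along rays, so $f=0$. Injectivity of the Laplace transform gives $h=0$, a contradiction. The claim follows.

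Take $\X\in G$ with $(a,x)=(1,0)$. Then $u(t,\delta_\lambda\X)=f(\lambda^3)$ is not given by a convergent power series for small $\lambda\ge0$. This proves the first point.

By Mehler's formula, the pair $(\int_0^tW_s^2ds,W_t)$ has a density. If the second point failed, we would have $|P_k|\le C^k$ for all $k\ge1$ on a bounded set $E\subset\R^2$ of positive measure. Let $Q$ be a square containing $E$ and $(1,0)$. The Remez inequality of \citet{BG} states that $\sup_Q|P|\le(8|Q|/|E|)^k\sup_E|P|$ for real polynomials of degree at most $k$. Applied to the real and imaginary parts of $P_{3j}$, it gives $|f_j|\le C_1^{j+1}$, contradicting the claim. Finally, the exponential of a convergent power series is convergent, which gives the statement for the logarithm.
\end{proof}

\end{document}
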